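\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Exceptions to the prime power conjecture]{The number of exceptions to the prime power conjecture for perfect difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, prime powers aside, only $O(N/(\log N)^{3/2})$ integers $n\leq N$ are orders of perfect difference sets in abelian groups. The bound improves to $O(N^{99/100})$ if one leaves out those $n$ for which $n^2+n+1$ is prime or $n$ is a product of two primes.
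\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $G$ be a finite abelian group. One calls $D\subset G$ a \textit{perfect difference set} when the differences $d-d'$ of distinct elements of $D$ run through $G\setminus\{0\}$ without repetition. Writing $|D|=n+1$, we then have $|G|=n^2+n+1$, and $n$ is called the \textit{order} of $D$. For $n\geq 2$ the translates of $D$ form the lines of a projective plane of order $n$. Every prime power occurs as an order, with $G$ cyclic, by a theorem of Singer~\cite{Singer}. The converse has been open since the work of Hall~\cite{Hall}.

\begin{conjecture}[The prime power conjecture]\label{conj1.1}
If an abelian group contains a perfect difference set of order $n\geq 2$, then $n$ is a prime power.
\end{conjecture}

Gordon~\cite{Gordon} has checked this for $n\leq 2\cdot 10^{10}$, and the classical theorems of Bruck and Ryser~\cite{BR}, Mann~\cite{Mann}, Jungnickel and Vedder~\cite{JV}, and Wilbrink~\cite{Wilbrink} rule out many infinite families of orders. Peluse~\cite{Peluse} proved that the conjecture holds asymptotically for cyclic groups. Her argument bounds the number of counterexamples $n\leq N$ by
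\[
O\left(\frac{N}{\log N}\exp\left(-C\frac{\log_5N}{\log_6N}\right)\right),
\]
where $\log_k$ is the $k$-fold iterated logarithm and $C>0$ is a constant. As far as we know, this is the strongest bound in the literature.

Let $S(N)$ be the set of integers $2\leq n\leq N$ that are not prime powers and are orders of perfect difference sets in abelian groups. Our main result gains a power of $\log N$.

\begin{theorem}\label{thm1.2}
We have
\[
\#S(N)\ll\frac{N}{(\log N)^{3/2}}.
\]
Consequently, the number of $n\leq N$ that are orders of perfect difference sets, whether in cyclic groups or in arbitrary abelian groups, is
\[
\frac{N}{\log N}+O\left(\frac{N}{(\log N)^{3/2}}\right).
\]
\end{theorem}

Outside of two explicit families, we gain a power of $N$.

\begin{theorem}\label{thm1.3}
All but $O(N^{99/100})$ of the $n\in S(N)$ satisfy one of the following:
\begin{enumerate}[(i)]
\item $n^2+n+1$ is prime;
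\item $n\equiv 2\Mod 3$, $n$ is a product of two primes exceeding $N^{1/3}$, and $n^2+n+1=(m^2+m+1)q$ for a prime $q$ and an integer $2\leq m\leq N^{1/90}$.
\end{enumerate}
\end{theorem}

Neither (i) nor (ii) can hold when $n\equiv1\Mod 3$ and $n>1$, since $3\mid n^2+n+1$ for such $n$. This gives the conjecture with a power-saving error in one residue class.

\begin{corollary}\label{cor1.4}
The number of $n\leq N$ with $n\equiv 1\Mod 3$ that are orders of perfect difference sets equals the number of primes $p\leq N$ with $p\equiv 1\Mod 3$, up to an error of $O(N^{99/100})$.
\end{corollary}

These results fall short of Conjecture~\ref{conj1.1}, and also of a power saving for all of $S(N)$. Family (ii) has only $O(N/(\log N)^2)$ members, so the main obstacle is family (i). There we use only the fact that each prime factor of $n$ has odd order modulo $n^2+n+1$. This is automatic when $n^2+n+1$ is prime and all prime factors of $n$ are $1$ modulo $4$. Standard heuristics predict $\gg N/(\log N)^{3/2}$ such $n\leq N$, so we expect that a larger exponent in Theorem~\ref{thm1.2} requires further information about difference sets.

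Section~\ref{sec2} collects the facts we need about multipliers, and Section~\ref{sec3} describes the strategy. Composite values of $n^2+n+1$ are treated in Section~\ref{sec4}, where Theorem~\ref{thm1.3} is proved, and prime values in Section~\ref{sec5}. The latter section relies on a sieve estimate on a hyperboloid, which is proved in Section~\ref{sec6}.

\section{Notation and preliminaries}\label{sec2}

We always write $v=n^2+n+1$, and we reserve the letters $p$, $q$ and $\ell$ for primes. The parameter $N$ is assumed to be large. An estimate involving $\ve$ holds for every small $\ve>0$, with an implied constant that may depend on $\ve$. Let $\tau$ be the divisor function, and let $\rho(a)$ be the number of roots of $x^2+x+1$ modulo $a$. Then $\rho(a)\leq\tau(a)\ll a^\ve$ and $\rho(\ell)=1+\chi_{-3}(\ell)$, where $\chi_d$ denotes the quadratic character of discriminant $d$.

Let $D\subset G$ be a perfect difference set of order $n\geq2$. For each nontrivial character $\chi$ of $G$,
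\begin{equation}\label{eq2.1}
\Big|\sum_{d\in D}\chi(d)\Big|^2=n+1+\sum_{g\neq0}\chi(g)=n.
\end{equation}
As $\gcd(n+1,v)=1$, we may translate $D$ so that its elements sum to $0$, and we do so throughout. If $t$ is an integer coprime to $v$ and $tD=D+g$, then summing over both sides gives $g=0$. We call an integer $t$ coprime to $v$ with $tD=D$ a \textit{multiplier}, and identify it with the automorphism $g\mapsto tg$ of $G$.

\begin{theorem}[Hall~\cite{Hall} for cyclic groups, Bruck~\cite{Bruck} for abelian groups]\label{thm2.1}
Every prime dividing $n$ is a multiplier.
\end{theorem}

The following consequence is the one behind~\cite[Lemma~2.2]{Peluse}.

\begin{lemma}\label{lem2.2}
If $v$ is prime, then every prime $p\mid n$ has odd order modulo $v$.
\end{lemma}
\begin{proof}
Otherwise a power of $p$ is $-1$ modulo $v$, so $D=-D$. For distinct $d,d'\in D$, the identity $d-d'=(-d')-(-d)$ then forces $d'=-d$. This cannot hold for all pairs, since $|D|\geq3$.
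\end{proof}

The next lemma is the classical fact that the fixed points of a multiplier form a possibly degenerate subplane. See Ho~\cite{Ho} for the effect of such subplanes on the factorization of $v$.

\begin{lemma}\label{lem2.3}
Let $n\geq4$, let $t$ be a multiplier, and suppose that $H:=\{g\in G:tg=g\}$ is a proper subgroup. Put $h=|H|$ and $m=|D\cap H|-1\geq-1$. Then $D\cap H$ is a perfect difference set in $H$, and $h=m^2+m+1\leq 3n$.
\end{lemma}
\begin{proof}
If $0\neq g\in H$ and $g=d-d'$ with $d,d'\in D$, then also $g=td-td'$. By uniqueness, $d,d'\in H$. This proves the first assertion and the formula for $h$. It also shows that each coset of $H$ other than $H$ contains at most one element of $D$, whence $n-m\leq v/h-1$. Since $v$ is odd, $m^2\leq h\leq v/3<(n+1)^2/3$. Therefore
\[
h\leq\frac{v}{n+1-m}\leq\frac{n+1}{1-1/\sqrt3}\leq3n.\qedhere
\]
\end{proof}

Given a prime $p\mid n$, let $T$ be the order of $p$ as an automorphism of $G$, and put
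\[
G_j:=\{g\in G:p^jg=g\}\qquad(j\geq1).
\]
We now pass to a power of $p$ whose orbits are as regular as possible. Orbit counts of this kind underlie the nonexistence tests of Arasu~\cite{Arasu} and Gordon~\cite{Gordon}.

\begin{lemma}\label{lem2.4}
Suppose that $n\geq 4$ and $T>1$. Let $H$ have the largest order among the subgroups $G_j\neq G$, and define $h$ and $m$ as in Lemma~\ref{lem2.3}. Then there is a group of multipliers, of some order $R\geq T/h$, that fixes $H$ pointwise and acts freely on $G\setminus H$. Moreover, $r:=R/\gcd(R,h)\geq T/h^2$ satisfies
\begin{equation}\label{eq2.2}
n\equiv m\Mod r\qquad\text{and}\qquad a\equiv1\Mod r\ \text{ for every positive divisor }a\text{ of }v/h.
\end{equation}
\end{lemma}
\begin{proof}
Let $e$ be the order of $p$ modulo the exponent of $H$. Then $e\leq h$ and $e\mid T$, so $p^e$ generates a group of order $R:=T/e\geq T/h$ fixing $H$ pointwise. For $0<i<R$, the subgroup $G_{ie}$ is proper and contains $H$, so it equals $H$. Thus the action on $G\setminus H$ is free.

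In particular, $R$ divides $|D\setminus H|=n-m$. If $a\mid v/h$, there is a subgroup $U\supset H$ of order $ah$. As $U$ is invariant under multipliers, $R$ divides $|U\setminus H|=h(a-1)$, and so $r\mid a-1$.
\end{proof}

Finally, we record the upper bound sieve in the form in which we use it. It follows from the fundamental lemma~\cite[Section~6.5]{FI}.

\begin{lemma}\label{lem2.5}
Let $\mathcal X$ be a finite set, let $z\geq 2$ and $V>0$, and let $\mathcal P$ be a set of primes below $z$. Suppose we are given subsets $\mathcal X_\ell\subset\mathcal X$ for $\ell\in\mathcal P$ such that
\[
\#\{x\in\mathcal X:x\in\mathcal X_\ell\text{ for all }\ell\mid k\}=V\prod_{\ell\mid k}g(\ell)+E_k
\]
for each product $k$ of distinct primes in $\mathcal P$, where $0\leq g(\ell)\leq\min(2/3,C/\ell)$. Then the number of elements of $\mathcal X$ lying in no $\mathcal X_\ell$ is
\[
\ll_C V\prod_{\ell\in\mathcal P}(1-g(\ell))+\sum_{k\leq z}|E_k|.
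\]
\end{lemma}

\section{Outline of the proof of Theorem~\ref{thm1.2}}\label{sec3}

When $v$ is composite, the argument in~\cite{Peluse} rests on Mann's theorem, which relates the prime factors of $n$ and $v$ through quadratic residue symbols. We work instead with the actual order $T$ of the least prime factor $p$ of $n$. If $T$ is at most a small power of $N$, then $v$ is built from the few primes dividing $p^T-1$, which leaves few choices for $n$. If $T$ is larger, we apply Lemma~\ref{lem2.4}. We may assume that the fixed subgroup $H$ is small, because $v$ rarely has a large divisor of the form $m^2+m+1$. When $v/h$ is composite, the congruences~\eqref{eq2.2} force $(n,a)$ to solve a Diophantine equation with few solutions. When $v/h$ is prime, we have $h>1$, and the character sums of $D$ are congruent modulo $R$ to those of $D\cap H$. This restricts $n$ to a sparse set if $R$ is large. Apart from $O(N^{99/100})$ integers, only family (ii) of Theorem~\ref{thm1.3} survives.

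When $v$ is prime, the harder case is $v\equiv1\Mod4$. Here we follow Peluse in using quartic reciprocity to turn Lemma~\ref{lem2.2} into congruence conditions on the points of the hyperboloid $x^2+y^2=n^2+n+1$. She imposes these conditions at a slowly growing number of small prime factors of $n$. We impose them at all primes up to a power of $N$ simultaneously, in a single sieve on $\SL_2(\Z)$. The primality of $v$ contributes $1$ to the dimension of this sieve, and the quartic conditions contribute $\frac12$.

\section{$n^2+n+1$ is composite}\label{sec4}

This section contains the proof of Theorem~\ref{thm1.3}, and of the following consequence.

\begin{proposition}\label{prop4.1}
We have
\[
\#\{n\in S(N):n^2+n+1\text{ is composite}\}\ll\frac{N}{(\log N)^2}.
\]
\end{proposition}

For each $n\in S(N)$, fix a perfect difference set $D\subset G$ of order $n$, and let $p$ be the least prime factor of $n$. Since $n$ is not prime, $p\leq N^{1/2}$. Define $T$ as in Section~\ref{sec2}. If $T>1$, take $H,h,m,R,r$ from Lemma~\ref{lem2.4}. If $T=1$, put $h=1$ and $m=0$. Set
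\[
L:=N^{1/90}\qquad\text{and}\qquad T_0:=N^{3/20}.
\]
We divide the $n\in S(N)$ with $n>N^{99/100}$ and $v$ composite into four sets:
\begin{align*}
S_1&:\quad m>L,\\
S_2&:\quad m\leq L\text{ and }T\leq T_0,\\
S_3&:\quad m\leq L,\ T>T_0,\text{ and }v/h\text{ is composite},\\
S_4&:\quad m\leq L,\ T>T_0,\text{ and }v/h\text{ is prime}.
\end{align*}
Note that $h\leq3L^2$ for $n$ in the last three sets.

\begin{lemma}\label{lem4.2}
We have $\#S_1\ll N^{89/90+\ve}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem2.3}, $h=m^2+m+1$ divides $v$ and is at most $3N$. For a given $m$, there are therefore at most $\rho(h)(N/h+1)\ll N^{1+\ve}/m^2$ choices of $n$. Summing over $m>L$ gives the result.
\end{proof}

For $S_2$ we use the familiar observation that a fixed integer has small order modulo few primes (see, for instance,~\cite{EM}). We combine it with Rankin's trick to allow for values of $v$ with no large prime factor.

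\begin{lemma}\label{lem4.3}
We have $\#S_2\ll N^{39/40+\ve}$.
\end{lemma}
\begin{proof}
Fix $p\leq N^{1/2}$ and $T\leq T_0$. For $q\neq p$, let $e(q)$ be the order of $p$ modulo $q$. Put
\[
\mathcal Q:=\{q:q\mid T\}\cup\{q\neq p:e(q)\mid T\text{ and }e(q)\geq T^{1/2}\},
\]
and let $\mathcal A$ be the set of positive integers with all prime factors in $\mathcal Q$.

We first show that if $n\in S_2$ has these values of $p$ and $T$, then most of $v$ lies in $\mathcal A$. Call a prime $q\mid v$ \textit{bad} if $q\notin\mathcal Q$, and write $G(q)$ for the Sylow $q$-subgroup of $G$. We claim that
\begin{equation}\label{eq4.1}
\prod_{q\text{ bad}}|G(q)|\leq h^2.
\end{equation}
Every prime $q\mid v$ has $e(q)\mid T$, so a bad prime has $e(q)<T^{1/2}$ and $q\nmid T$. In particular we may assume that $T>1$. The order of $p$ on $G(q)$ divides $T$ and equals $e(q)$ times a power of $q$, so for bad $q$ it equals $e(q)$. Hence, if $\ell^k\mid T$ and $\ell^k\nmid e(q)$, then $G(q)\subset G_{T/\ell}$. The subgroup $G_{T/\ell}$ is proper, so it has order at most $h$. Therefore
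\[
\sum_{q\text{ bad}}\log|G(q)|\cdot\log\frac{T}{e(q)}
=\sum_{\substack{\ell^k\mid T\\k\geq1}}\log\ell\sum_{\substack{q\text{ bad}\\\ell^k\nmid e(q)}}\log|G(q)|
\leq\log T\cdot\log h.
\]
As $\log(T/e(q))>\frac12\log T$ for bad $q$, this proves~\eqref{eq4.1}. So $v$ has a divisor in $\mathcal A$ of size at least $v/h^2>N$.

Next we show that $\mathcal A$ is sparse. The primes with $e(q)=e$ divide $p^e-1$, so there are $O(e\log N)$ of them. They are all $1$ modulo $e$, so the $j$th smallest exceeds $je$, and
\[
\sum_{e(q)=e}q^{-1/2}\leq\sum_{j\ll e\log N}(je)^{-1/2}\ll(\log N)^{1/2}.
\]
The $O(\log N)$ primes dividing $T$ satisfy the same bound. Since $q>e(q)$, it follows that
\[
\#\mathcal Q\ll TN^\ve\qquad\text{and}\qquad
\sum_{q\in\mathcal Q}q^{-1/2-\ve}\ll\big(1+\tau(T)T^{-\ve/2}\big)(\log N)^{1/2}\ll(\log N)^{1/2}.
\]
Taking the Euler product over $\mathcal Q$ gives
\begin{equation}\label{eq4.2}
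\sum_{a\in\mathcal A}a^{-1/2-\ve}\ll N^\ve.
\end{equation}

Put $Y:=N^{1/2}/T_0$, and let $\mathcal A'$ be the set of integers $a=a'q$ with $a'\in\mathcal A$, $q\in\mathcal Q$, and $a'\leq Y<a\leq 3N^2$. Multiplying in prime factors one at a time, we see that $v$ has a divisor in $\mathcal A'$. By~\eqref{eq4.2},
\[
\#\mathcal A'\ll T_0Y^{1/2}N^{3\ve}\qquad\text{and}\qquad\sum_{a\in\mathcal A'}\frac1a\ll Y^{-1/2}N^{2\ve}.
\]
For each $a\in\mathcal A'$, at most $\rho(a)(N/(pa)+1)$ integers $n\leq N$ satisfy both $p\mid n$ and $a\mid v$. Summing over $a$, $T$ and $p$, and renaming $\ve$, we obtain
\[
\#S_2\ll N^\ve\big(NT_0Y^{-1/2}+N^{1/2}T_0^2Y^{1/2}\big)\ll N^{3/4+\ve}T_0^{3/2}=N^{39/40+\ve}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem4.4}
We have $\#S_3\ll N^{23/24+\ve}$.
\end{lemma}
\begin{proof}
Fix $m$ and $r$. For $n\in S_3$ with these parameters, write $v=hab$ with $1<a\leq b$. By~\eqref{eq2.2}, there are positive integers $x,y,z$ with
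\[
a=1+rx,\qquad b=1+ry,\qquad n=m+rz.
\]

Suppose first that $a\leq Nr^{-1/2}$, so that $x\leq Nr^{-3/2}$. Given $x$, the conditions $a\mid v$ and $n\equiv m\Mod r$ confine $n$ to $\rho(a)$ classes modulo $ar$. The number of such $n$ is thus
\[
\ll N^\ve\sum_{x\leq Nr^{-3/2}}\left(\frac{N}{r^2x}+1\right)\ll N^{1+2\ve}r^{-3/2}.
\]

Now suppose that $a>Nr^{-1/2}$. Put $w:=z^2-hxy$. Expanding $v=hab$ gives
\begin{equation}\label{eq4.3}
h(x+y)-(2m+1)z=rw.
\end{equation}
Using~\eqref{eq4.3} to eliminate $y$ from the definition of $w$, we find that
\[
w(1+rx)=z^2-(2m+1)xz+hx^2.
\]
The form on the right has discriminant $(2m+1)^2-4h=-3$. Hence $w>0$, and completing squares gives
\begin{equation}\label{eq4.4}
3\big(2z-(2m+1)x\big)^2+(3x-2rw)^2=12w+4r^2w^2.
\end{equation}
By~\eqref{eq4.3}, and since $m\geq-1$ and $a\leq v^{1/2}$,
\[
r^2w\leq 2hb+n+1=\frac{2v}{a}+n+1\ll\frac{N^2}{a}<Nr^{1/2}.
\]
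So there are $O(Nr^{-3/2})$ possible values of $w$. A positive integer $K$ has $O(\tau(K))$ representations by the form $3X^2+Y^2$. By~\eqref{eq4.4}, each $w$ therefore gives $O(N^\ve)$ pairs $(x,z)$, and $z$ determines $n$.

In total, each pair $(m,r)$ accounts for $O(N^{1+\ve}r^{-3/2})$ values of $n$. Since $r\geq T_0/h^2$,
\[
\#S_3\ll N^{1+\ve}\sum_{-1\leq m\leq L}hT_0^{-1/2}\ll N^{1+\ve}L^3T_0^{-1/2}=N^{23/24+\ve}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem4.5}
All but $O(N^{44/45+\ve})$ of the $n\in S_4$ satisfy $p>N^{1/3}$ and $n\not\equiv1\Mod3$.
\end{lemma}
\begin{proof}
Let $n\in S_4$ and $q:=v/h$. Then $q>N>h$, so $G=H\oplus U$ with $|U|=q$. As $v$ is composite, we have $h>1$ and $m\geq1$.

Let $f_0$ be the indicator function of $D\cap H$. For $g\in H$, the coset $g+U$ meets $H$ only in $g$, and it is invariant under the group of order $R$ from Lemma~\ref{lem2.4}. Hence
\[
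|D\cap(g+U)|=f_0(g)+Rf_1(g)
\]
for some function $f_1:H\to\Z$. Let $\chi$ be a nontrivial character of $H$, extended trivially on $U$, and write $\widehat f_i(\chi)=\sum_{g\in H}f_i(g)\chi(g)$. Applying~\eqref{eq2.1} to $D$ and to $D\cap H$ gives
\begin{equation}\label{eq4.5}
|\widehat f_0(\chi)+R\widehat f_1(\chi)|^2=n\qquad\text{and}\qquad|\widehat f_0(\chi)|^2=m.
\end{equation}
Since $m<n\leq N$, it follows that
\begin{equation}\label{eq4.6}
0<|\widehat f_1(\chi)|\leq2N^{1/2}/R.
\end{equation}
We now count three kinds of $n\in S_4$.

First, suppose that $n\equiv1\Mod3$. Then $3\mid h$, and we may take $\chi$ of order $3$. By~\eqref{eq4.5} and~\eqref{eq4.6}, we have $n=|\alpha+R\beta|^2$ for some $\alpha,\beta\in\Z[e^{2\pi i/3}]$ with $|\alpha|^2\leq L$ and $0<|\beta|\leq2N^{1/2}/R$. As $R\geq T_0/(3L^2)$, the number of such $n$ is
\[
\ll L\sum_{R\geq T_0/(3L^2)}\frac{N}{R^2}\ll\frac{NL^3}{T_0}=N^{53/60}.
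\]

Second, suppose that $R>R_0:=N^{3/10}$. Subtracting the two identities in~\eqref{eq4.5} and summing over the nontrivial characters of $H$, we get
\begin{equation}\label{eq4.7}
(h-1)(n-m)=2Rx+R^2y,
\end{equation}
where
\[
x:=\sum_{\chi\neq1}\widehat f_0(\chi)\overline{\widehat f_1(\chi)}\qquad\text{and}\qquad y:=\sum_{\chi\neq1}|\widehat f_1(\chi)|^2.
\]
Both $x$ and $y$ are rational integers, by Parseval's identity. From~\eqref{eq4.5} and~\eqref{eq4.6} we have $1\leq y\leq4hN/R^2$ and $|x|\leq2h(mN)^{1/2}/R$. The first of these bounds implies that $2h(mN)^{1/2}/R\geq1$. So for given $m$ and $R$ there are $O(h^2m^{1/2}N^{3/2}R^{-3})$ pairs $(x,y)$, and each determines $n$ through~\eqref{eq4.7}. Summing over $m\leq L$ and $R>R_0$, the number of such $n$ is
\[
\ll L^{11/2}N^{3/2}R_0^{-2}=N^{173/180}.
\]

Third, suppose that $R\leq R_0$ and $p\leq N^{1/3}$. Then $T\leq hR\leq3L^2R_0$, and $q\mid p^T-1$. For a given $p$ there are thus $O(L^4R_0^2\log N)$ possible primes $q$. Since $q>N$, each of them divides $n^2+n+1$ for at most two $n\leq N$. The number of such $n$ is
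\[
\ll N^{1/3}L^4R_0^2\log N=N^{44/45}\log N.
\]
Every remaining $n\in S_4$ has $p>N^{1/3}$ and $n\not\equiv1\Mod3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.3}]
All of the exponents in Lemmas~\ref{lem4.2}--\ref{lem4.5} are less than $99/100$ when $\ve$ is small. So, with $O(N^{99/100})$ exceptions, every $n\in S(N)$ with $v$ composite lies in $S_4$ and has $p>N^{1/3}$ and $n\not\equiv1\Mod3$. Such an $n$ is a product of exactly two primes, and $n\equiv 2\Mod 3$. Then $3\nmid v$, so $h\neq3$ and $m\geq2$. Thus (ii) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop4.1}]
It suffices to count the $n\leq N$ in family (ii). Fix $m$, and fix one of the $\rho(h)$ residue classes modulo $h=m^2+m+1$ in which $n$ can lie. If $\ell<N^{1/3}$ and $\ell\nmid h$, then $\ell$ divides neither $n$ nor $v$, which excludes $1+\rho(\ell)=2+\chi_{-3}(\ell)$ classes modulo $\ell$. By Lemma~\ref{lem2.5} and Mertens' theorem for arithmetic progressions, the number of such $n$ is
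\[
\ll\frac Nh\prod_{\substack{\ell<N^{1/3}\\\ell\nmid h}}\left(1-\frac{2+\chi_{-3}(\ell)}{\ell}\right)+N^{1/2}\ll\frac{N}{h^{1-\ve}(\log N)^2}.
\]
The sum of $\rho(h)h^{\ve-1}$ over $m$ converges, and the proposition follows.
\end{proof}

\section{$n^2+n+1$ is prime}\label{sec5}

It remains to deal with family (i).

\begin{proposition}\label{prop5.1}
We have
\[
\#\{n\in S(N):n^2+n+1\text{ is prime}\}\ll\frac{N}{(\log N)^{3/2}}.
\]
\end{proposition}

The case $v\equiv3\Mod4$ is~\cite[Lemma~5.2]{Peluse}. We include the short proof.

\begin{lemma}\label{lem5.2}
The number of $n\in S(N)$ for which $v$ is a prime congruent to $3$ modulo $4$ is $O(N/(\log N)^{3/2})$.
\end{lemma}
\begin{proof}
Let $p\mid n$ be odd. By Lemma~\ref{lem2.2}, $p$ is a square modulo $v$. Since $v\equiv1\Mod p$, quadratic reciprocity gives $p\equiv1\Mod4$. So if $n>N^{1/2}$, then for each $\ell<N^{1/3}$ the integer $n$ avoids the $\rho(\ell)$ roots of $x^2+x+1$ modulo $\ell$, and it also avoids $0$ when $\ell\equiv3\Mod4$. Lemma~\ref{lem2.5} now gives the bound.
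\end{proof}

For $v\equiv1\Mod4$ we need a form of the rational quartic reciprocity law (compare~\cite[Theorem~5.5]{Lemmermeyer}). In what follows, $0$ counts as a square.

\begin{lemma}\label{lem5.3}
Let $v\equiv1\Mod4$ be prime. There are integers $x,y\geq0$ with $x^2+y^2=v$, and a sign $\sigma\in\{\pm1\}$, with the following property. If $p$ is an odd prime such that $v\equiv1\Mod p$ and $p$ is a fourth power modulo $v$, then $2\sigma(1+x)$ is a square modulo $p$.
\end{lemma}
\begin{proof}
Let $\psi$ be a character of order $4$ modulo $v$, let $\zeta=e^{2\pi i/v}$, and put $\sigma=\psi(-1)$. The Gauss sums $\mathfrak g(\psi)=\sum_a\psi(a)\zeta^a$ satisfy the classical relations
\[
\mathfrak g(\psi)^2=J\sqrt v,\qquad\mathfrak g(\overline\psi)^2=\overline J\sqrt v,\qquad\mathfrak g(\psi)\mathfrak g(\overline\psi)=\sigma v,
\]
where the Jacobi sum $J\in\Z[i]$ has $|J|^2=v$. Write $J=\pm x\pm iy$ with $x,y\geq0$. Then
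\[
\theta:=\mathfrak g(\psi)+\mathfrak g(\overline\psi)=\sum_a\big(\psi(a)+\overline\psi(a)\big)\zeta^a
\]
lies in $\Z[\zeta]$, and $\theta^2=2\sigma(v+xs)$, where $s\in\Z[\zeta]$ is one of the two square roots of $v$.

The coefficients $\psi(a)+\overline\psi(a)$ are rational integers, and $\psi(p)=1$, so $\theta^p\equiv\theta\Mod p$. Hence $\theta$ reduces to an element of $\F_p$ modulo every prime $\mathfrak p$ of $\Z[\zeta]$ above $p$. Also $s\equiv\pm1\Mod{\mathfrak p}$. As $s$ and $-s$ are Galois conjugate, we can choose $\mathfrak p$ so that $s\equiv1\Mod{\mathfrak p}$. Then $2\sigma(1+x)\equiv\theta^2\Mod{\mathfrak p}$, as required.
\end{proof}

The proof of the next estimate is postponed to Section~\ref{sec6}.

\begin{lemma}\label{lem5.4}
Let $\sigma\in\{\pm1\}$. Consider the $n\leq N$ for which $n^2+n+1$ is prime and equals $x^2+y^2$, for some integers $x,y\geq0$ such that $2\sigma(1+x)$ is a square modulo every odd prime dividing $n$. The number of these $n$ is $O(N/(\log N)^{3/2})$.
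\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop5.1}]
By Lemma~\ref{lem5.2}, we may restrict attention to $n\in S(N)$ for which $v$ is a prime congruent to $1$ modulo $4$. By Lemma~\ref{lem2.2}, each prime $p\mid n$ has odd order modulo $v$, and so is a fourth power modulo $v$. Also $v\equiv1\Mod p$. Lemma~\ref{lem5.3} then shows that $n$ is counted in Lemma~\ref{lem5.4} for one of the two signs.
\end{proof}

Propositions~\ref{prop4.1} and~\ref{prop5.1} together give the bound for $\#S(N)$ in Theorem~\ref{thm1.2}. The asymptotic formula follows from this bound, Singer's theorem, and the prime number theorem.

\section{The sieve on the hyperboloid}\label{sec6}

We prove Lemma~\ref{lem5.4} by lifting points of the hyperboloid to $\SL_2(\Z)$ and sieving there. This is an instance of the affine sieve of Bourgain, Gamburd and Sarnak~\cite{BGS}, which was applied to ternary quadrics by Liu and Sarnak~\cite{LS}. Write $\|\gamma\|$ for the Euclidean norm of a matrix $\gamma$. The following result is the case $\mathbb G=\SL_2$ of~\cite[Theorems~3.1 and~3.2]{NS}.

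\begin{theorem}[Nevo and Sarnak]\label{thm6.1}
There are a constant $0<\kappa<1$ and a function $V(Z)\asymp Z^2$ such that, for all large $Z$, all $k\geq1$, and all $\gamma_0\in\SL_2(\Z/k\Z)$,
\[
\#\{\gamma\in\SL_2(\Z):\|\gamma\|\leq Z,\ \gamma\equiv\gamma_0\Mod k\}=\frac{V(Z)}{|\SL_2(\Z/k\Z)|}+O(Z^{2-\kappa}).
\]
The implied constant is independent of $k$ and $\gamma_0$.
\end{theorem}

For $\eta\in\{\pm1\}$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $1$, put
\begin{equation}\label{eq6.1}
(A,B,C):=\eta\,(a^2-3c^2,\ ab-3cd,\ b^2-3d^2).
\end{equation}
Thus $As^2+2Bst+Ct^2$ is the transform of $\eta(s^2-3t^2)$ by $\gamma$, and $B^2-AC=3$. Define
\begin{equation}\label{eq6.2}
\Phi_\eta(\gamma)=(X,Y,\nu):=\left(\frac B2,\ \frac{C-A}{4},\ \frac{A+C-2}{4}\right).
\end{equation}
In these coordinates, the equation $B^2-AC=3$ becomes $X^2+Y^2=\nu^2+\nu+1$. The same formulas make sense over $\F_\ell$ for odd $\ell$.

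\begin{lemma}\label{lem6.2}
Let $n\geq5$ and $X\geq Y\geq0$ be integers with $X^2+Y^2=n^2+n+1$. Then $(X,Y,n)=\Phi_\eta(\gamma)$ for some sign $\eta$ and some $\gamma\in\SL_2(\Z)$ with $\|\gamma\|\ll n^{1/2}$.
\end{lemma}
\begin{proof}
Put $A=2n+1-2Y$, $B=2X$, and $C=2n+1+2Y$. Then~\eqref{eq6.2} gives back $(X,Y,n)$, and $B^2-AC=3$. Since $2Y\leq\sqrt2(n+1)$, we have $n/2\leq A\leq3n$ and $0\leq B\leq3n$.

Every integral binary quadratic form of discriminant $12$ is properly equivalent to one of $\pm(s^2-3t^2)$. So~\eqref{eq6.1} holds for some $\eta$ and some $\gamma\in\SL_2(\Z)$. Multiplying $\gamma$ on the left by $\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$ preserves~\eqref{eq6.1} and multiplies $a+c\sqrt3$ by $2+\sqrt3$. We may therefore assume that $|a+c\sqrt3|\asymp A^{1/2}$. Since $|a^2-3c^2|=A$, this gives $a,c\ll n^{1/2}$. Finally, the identities
\[
bA=aB+3\eta c\qquad\text{and}\qquad dA=cB+\eta a
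\]
show that $b,d\ll n^{1/2}$.
\end{proof}

Fix signs $\sigma$ and $\eta$, and let $W$ denote a fixed one of the two coordinates $X$ and $Y$. For $\ell\geq5$, let $\mathcal H_\ell\subset\F_\ell^3$ be the set of solutions to $X^2+Y^2=\nu^2+\nu+1$. Let $\Omega_\ell\subset\mathcal H_\ell$ consist of the points for which
\[
\nu^2+\nu+1=0,\qquad\text{or}\qquad\nu=0\text{ and }2\sigma(1+W)\text{ is not a square}.
\]

\begin{lemma}\label{lem6.3}
For $\ell\geq5$, the proportion of $\gamma\in\SL_2(\F_\ell)$ with $\Phi_\eta(\gamma)\in\Omega_\ell$ is
\[
g(\ell)=\frac{(1+\chi_{-3}(\ell))(1+\chi_{-4}(\ell))+\frac12}{\ell}+O\left(\frac1{\ell^2}\right).
\]
\end{lemma}
\begin{proof}
A nondegenerate binary quadratic form over $\F_\ell$ represents $1$. Hence every form $As^2+2Bst+Ct^2$ with $B^2-AC=3$ is $\SL_2(\F_\ell)$-equivalent to $s^2-3t^2$. So $\Phi_\eta:\SL_2(\F_\ell)\to\mathcal H_\ell$ is the orbit map of a transitive action, and $g(\ell)=\#\Omega_\ell/\#\mathcal H_\ell$.

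The equation $X^2+Y^2=u$ has $\ell-\chi_{-4}(\ell)$ solutions if $u\neq0$, and $(1+\chi_{-4}(\ell))\ell+O(1)$ solutions if $u=0$. Thus $\#\mathcal H_\ell=\ell^2+O(\ell)$, and the number of points with $\nu^2+\nu+1=0$ is
\[
(1+\chi_{-3}(\ell))(1+\chi_{-4}(\ell))\ell+O(1).
\]

The points with $\nu=0$ form the circle $X^2+Y^2=1$. Apart from the point with $W=-1$, they correspond bijectively to the $s\in\F_\ell$ with $s^2\neq-1$, where $W=(1-s^2)/(1+s^2)$ and the other coordinate is $2s/(1+s^2)$. Then $2\sigma(1+W)=4\sigma/(1+s^2)$. Since $\sum_{s\in\F_\ell}\big(\frac{1+s^2}{\ell}\big)=-1$, this is a nonsquare for $\ell/2+O(1)$ values of $s$. Adding the two counts proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem5.4}]
We may discard the $n\leq N^{1/2}$, so that the prime $v$ exceeds $N$. Given $n$, $x$ and $y$ as in the lemma, put $X=\max(x,y)$ and $Y=\min(x,y)$. By Lemma~\ref{lem6.2}, we have $(X,Y,n)=\Phi_\eta(\gamma)$ with $\|\gamma\|\leq Z:=C_0N^{1/2}$, where $C_0$ is an absolute constant. There are two possibilities for $\eta$, and two for the coordinate $W\in\{X,Y\}$ that equals $x$. It suffices to treat each of the four cases separately. In each case $\gamma$ determines $n$, and the hypotheses on $n$ say that $\Phi_\eta(\gamma)$ does not reduce into $\Omega_\ell$ for any $5\leq\ell\leq N$.

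Choose an absolute constant $\ell_0\geq5$ such that $g(\ell)\leq\frac23$ for $\ell\geq\ell_0$, and put $z:=Z^{\kappa/5}\leq N$. We apply Lemma~\ref{lem2.5} to the set $\mathcal X$ of $\gamma\in\SL_2(\Z)$ with $\|\gamma\|\leq Z$, using the primes $\ell_0\leq\ell<z$. Here $\mathcal X_\ell$ consists of the $\gamma$ for which $\Phi_\eta(\gamma)$ reduces into $\Omega_\ell$. If $k$ is a product of distinct such primes, then Theorem~\ref{thm6.1} and the Chinese remainder theorem give
\[
\#\{\gamma\in\mathcal X:\gamma\in\mathcal X_\ell\text{ for all }\ell\mid k\}=V(Z)\prod_{\ell\mid k}g(\ell)+O(k^3Z^{2-\kappa}).
\]
The number of $n$ in question is therefore
\[
\ll Z^2\prod_{\ell_0\leq\ell<z}(1-g(\ell))+z^4Z^{2-\kappa}.
\]
By Lemma~\ref{lem6.3},
\[
g(\ell)=\frac{\frac32+\chi_{-3}(\ell)+\chi_{-4}(\ell)+\chi_{12}(\ell)}{\ell}+O\left(\frac1{\ell^2}\right).
\]
The three characters are nonprincipal, so the product above is $O((\log z)^{-3/2})$. Since $Z^2\asymp N$, $\log z\asymp\log N$, and $z^4Z^{2-\kappa}=Z^{2-\kappa/5}$, the total is $O(N/(\log N)^{3/2})$.
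\end{proof}

\begin{thebibliography}{99}

\bibitem{Arasu} K.~T. Arasu, \textit{Singer groups of biplanes of order 25}, Arch. Math. \textbf{53} (1989), 622--624.

\bibitem{BGS} J. Bourgain, A. Gamburd, and P. Sarnak, \textit{Affine linear sieve, expanders, and sum-product}, Invent. Math. \textbf{179} (2010), 559--644.

\bibitem{Bruck} R.~H. Bruck, \textit{Difference sets in a finite group}, Trans. Amer. Math. Soc. \textbf{78} (1955), 464--481.

\bibitem{BR} R.~H. Bruck and H.~J. Ryser, \textit{The nonexistence of certain finite projective planes}, Canad. J. Math. \textbf{1} (1949), 88--93.

\bibitem{EM} P. Erd\H{o}s and M.~R. Murty, \textit{On the order of $a\pmod p$}, in Number Theory (Ottawa, 1996), CRM Proc. Lecture Notes \textbf{19}, Amer. Math. Soc., 1999, 87--97.

\bibitem{FI} J. Friedlander and H. Iwaniec, \textit{Opera de Cribro}, Amer. Math. Soc. Colloq. Publ. \textbf{57}, 2010.

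\bibitem{Gordon} D.~M. Gordon, \textit{On difference sets with small $\lambda$}, J. Algebraic Combin. \textbf{55} (2022), 109--115; arXiv:2007.07292.

\bibitem{Hall} M. Hall, \textit{Cyclic projective planes}, Duke Math. J. \textbf{14} (1947), 1079--1090.

\bibitem{Ho} C.~Y. Ho, \textit{Some remarks on orders of projective planes, planar difference sets and multipliers}, Des. Codes Cryptogr. \textbf{1} (1991), 69--75.

\bibitem{JV} D. Jungnickel and K. Vedder, \textit{On the geometry of planar difference sets}, European J. Combin. \textbf{5} (1984), 143--148.

\bibitem{Lemmermeyer} F. Lemmermeyer, \textit{Reciprocity Laws: From Euler to Eisenstein}, Springer, 2000.

\bibitem{LS} J. Liu and P. Sarnak, \textit{Integral points on quadrics in three variables whose coordinates have few prime factors}, Israel J. Math. \textbf{178} (2010), 393--426.

\bibitem{Mann} H.~B. Mann, \textit{Some theorems on difference sets}, Canad. J. Math. \textbf{4} (1952), 222--226.

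\bibitem{NS} A. Nevo and P. Sarnak, \textit{Prime and almost prime integral points on principal homogeneous spaces}, Acta Math. \textbf{205} (2010), 361--402; arXiv:0902.0692.

\bibitem{Peluse} S. Peluse, \textit{An asymptotic version of the prime power conjecture for perfect difference sets}, Math. Ann. \textbf{380} (2021), 1387--1425; arXiv:2003.04929.

\bibitem{Singer} J. Singer, \textit{A theorem in finite projective geometry and some applications to number theory}, Trans. Amer. Math. Soc. \textbf{43} (1938), 377--385.

\bibitem{Wilbrink} H.~A. Wilbrink, \textit{A note on planar difference sets}, J. Combin. Theory Ser. A \textbf{38} (1985), 94--95.

\end{thebibliography}

\end{document}
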